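\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title{\textbf{A short proof of the Keller--Osserman theorem\\
with gradient terms on the Heisenberg group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the Liouville theorem of
Magliaro, Mari, Mastrolia and Rigoli for the inequality
$\Delta^\varphi u\ge f(u)l(|\nabla u|)$ on the Heisenberg group. The
supersolution is taken to be a function of the Carnot--Carath\'eodory
distance rather than of the Kor\'anyi gauge. It then has a concave corner along
the vertical axis, where no $C^1$ function can touch it from below, and off
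the axis it behaves like a Euclidean radial function. One test function
finishes the proof. The degenerate case $l(0)=0$ needs no separate argument,
and the homogeneity hypotheses of the original statement are not used.
\end{abstract}

\section{Introduction and main results}

We begin by fixing the setting. The Heisenberg group $H^m$ is the set of points
$q=(z,t)$, with $z=(x,y)\in\R^m\times\R^m$ and $t\in\R$, under the product
\[
(z,t)\circ(z',t')=\big(z+z',\ t+t'+2(y\cdot x'-x\cdot y')\big).
\]
We declare the left-invariant vector fields
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad
Y_j=\partial_{y_j}-2x_j\partial_t\qquad(1\le j\le m)
\]
to be orthonormal. On $H^m$, gradient, divergence and Laplacian always mean the
horizontal ones:
\[
\nabla u=\sum_j\big((X_ju)X_j+(Y_ju)Y_j\big),\qquad
\dive\sum_j(a_jX_j+b_jY_j)=\sum_j(X_ja_j+Y_jb_j),
\]
and $\Delta=\dive\nabla$. The \emph{$\varphi$-Laplacian} is
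\[
\Delta^\varphi u=\dive A(\nabla u),\qquad
A(\xi)=\varphi(|\xi|)\frac{\xi}{|\xi|},\quad A(0)=0 .
\]
We are concerned with non-negative $C^1$ solutions, in the weak sense of
Subsection~\ref{ss:weak}, of
\begin{equation}\label{main}
\Delta^\varphi u\ge f(u)\,l(|\nabla u|).
\end{equation}
The functions $\varphi,f,l$ are continuous on $[0,\infty)$, and for some
constant $C\ge1$ they satisfy
\begin{gather}
\varphi(0)=0,\qquad \varphi\in C^1(0,\infty),\qquad
\varphi'>0\ \text{ on }(0,\infty);\tag{$\Phi$}\label{Phi}\\
f>0\ \text{ on }(0,\infty),\qquad f\text{ is non-decreasing};\tag{$F$}\label{F}\\
l>0\ \text{ on }(0,\infty),\qquad l(s')\le C\,l(s)\ \text{ for }0\le s'\le s;
\tag{$L$}\label{L}\\
\frac{s\varphi'(s)}{l(s)}\in L^1(0^+)\setminus L^1(+\infty),\qquad
\lim_{s\to0^+}\frac{\varphi(s)}{l(s)}=0.\tag{$\Phi\,\&\,L$}\label{PL}
\end{gather}
Put
\[
K(s)=\int_0^s\frac{\lambda\varphi'(\lambda)}{l(\lambda)}\dd\lambda,\qquad
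F(s)=\int_0^sf(\lambda)\dd\lambda .
\]
Then $K$ is an increasing homeomorphism of $[0,\infty)$, and it restricts to a
$C^1$ diffeomorphism of $(0,\infty)$.

\begin{definition}
Following \cite{MMMR}, we say that \eqref{main} satisfies the
\emph{generalized Keller--Osserman condition} if
\begin{equation}\tag{$KO$}\label{KO}
\int_1^{\infty}\frac{\mathrm{d}s}{K^{-1}(F(s))}<\infty .
\end{equation}
\end{definition}

For $\Delta u\ge f(u)$ this is the condition of Keller \cite{Ke} and
Osserman \cite{Os}.

\begin{theorem}\label{th:main}
Assume \eqref{Phi}, \eqref{F}, \eqref{L}, \eqref{PL} and \eqref{KO}. If
$0\le u\in C^1(H^m)$ solves \eqref{main} on $H^m$, then $u$ is constant. When
$l(0)>0$, the constant is zero.
\end{theorem}

This is Theorem~1.1 of Magliaro, Mari, Mastrolia and Rigoli \cite{MMMR}, with
their two homogeneity hypotheses $(\Phi2)$ and $(L2)$ deleted. They compare $u$
with a supersolution that depends only on the Kor\'anyi gauge
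$(|z|^4+t^2)^{1/4}$. The gradient of this gauge has variable length and
vanishes along the axis
\[
Z=\{(z,t):z=0\},
\]
and this causes two difficulties. First, the variable length enters the
arguments of $\varphi$, $\varphi'$ and $l$, and the homogeneity hypotheses are
there to extract it. Secondly, the comparison needs a strict inequality at the
points of contact, which is lost on $Z$ if $l(0)=0$. As Albanese, Mari and
Rigoli point out in the introduction of \cite{AMR}, the original proof
therefore requires $l(0)>0$. According to the same account, Brandolini and
Magliaro removed the homogeneity hypotheses \cite{BM1}, and later reached the
case $l(0)=0$ by a measure-theoretic argument; see \cite{BM2}, where a strong
maximum principle for \eqref{main} is a key tool. Related results are in
\cite{BFP}. The integral method of \cite{AMR} avoids supersolutions, but it
assumes power-type bounds on $\varphi$, $f$ and $l$ in place of \eqref{KO}.

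Our contribution is the observation that both difficulties disappear if the
gauge is replaced by the Carnot--Carath\'eodory distance $\rho$ from the origin.
Off $Z$ one has $|\nabla\rho|=1$, so there is no factor to extract. Along $Z$
the function $\rho$ has a concave corner, so there are no points of contact
on $Z$. Thus $\varphi'$ and $l$ are evaluated at the points of contact only
where they are continuous and positive. No measure-theoretic argument and no
strong maximum principle is needed, and one integration by parts takes the
place of the comparison principle. The price is Lemma~\ref{lem:rho}, a short
calculus exercise which replaces the computation of $\Delta^\varphi$ on
functions of the gauge.

Taken separately, the ingredients are known, although we prove all of them.
The formula for $\rho$ goes back to Gaveau \cite{Ga}, see also \cite{BGG}, and
for $|\nabla\rho|=1$ see Monti \cite{Mo}. Hebisch and Zegarli\'nski \cite{HZ}
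used the favourable sign of the corner to bound $\rho\Delta\rho$ from above,
see also \cite[Proposition~2.7]{IP}; for the constant $2m+2$ see
\cite{AL,BGKT}. The idea that the singularities of a distance do not obstruct
a comparison is due to Calabi \cite{Ca}, and our test function is the usual one
from proofs of the weak comparison principle. Two things are taken from
\cite{MMMR}: the one-variable profile of Lemma~\ref{lem:alpha}, together with
its estimate, and the remark, made in their Section~6, that the strong maximum
principle can be bypassed by centring at a point where $u<\sup u$.

The same proof gives the Euclidean statement, Theorem~1.2 of \cite{MMMR}.

\begin{theorem}\label{th:eucl}
Theorem~\ref{th:main} remains true on $\R^m$, with the Euclidean gradient and
divergence.
\end{theorem}

In Section~\ref{s:bounded} we note that it also covers bounded solutions when
\eqref{KO} fails.

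\section{Preliminaries}

This section contains the facts about $\rho$ and about weak solutions that the
proof uses. Throughout, $N=2m+2$.

\subsection{The $\varphi$-Laplacian of a radial function}

We define $\rho$ by a formula; the fact that it is a distance plays no role.

\begin{lemma}\label{lem:rho}
There is a continuous function $\rho:H^m\to[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $\rho^2$ lies between two positive constant multiples of $|z|^2+|t|$;
\item[(ii)] for each $t\ne0$, $\ \rho(z,t)=\rho(0,t)-|z|+o(|z|)$ as $z\to0$;
\item[(iii)] on $H^m\setminus Z$, $\rho$ is smooth, $|\nabla\rho|=1$ and
$\Delta\rho\le N/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\theta|<\pi$ let
$g(\theta)=\theta\cot\theta=1-\theta^2/3-\theta^4/45-\cdots$. In this classical
series every term after the first has a negative coefficient, so
$g\le1-\theta^2/3$ and $g''<0$. Hence
$-g'(\theta)=(\theta-\sin\theta\cos\theta)/\sin^2\theta$ is a diffeomorphism of
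$(-\pi,\pi)$ onto $\R$. Writing $s=|z|$, we define smooth functions $\theta$ and
$\rho$ on $H^m\setminus Z$ by
\begin{equation}\label{polar}
t=-g'(\theta)\,s^2,\qquad \rho=\frac{\theta}{\sin\theta}\,s .
\end{equation}
Then
\[
\frac{\rho^2}{s^2+|t|}
=\frac{\theta^2}{\sin^2\theta+|\theta-\sin\theta\cos\theta|}.
\]
The right-hand side extends to a positive continuous function on $[-\pi,\pi]$,
with value $\pi$ at the endpoints. Moreover $|\theta|\to\pi$ as one approaches a
point of $Z$ other than the origin. So $\rho(0,t)=\sqrt{\pi|t|}$ extends $\rho$
continuously to $H^m$, and (i) holds.

Since $g-\theta g'=\theta^2/\sin^2\theta$, we have
$\rho^2=g(\theta)s^2+\theta t$. When this is differentiated, the coefficient of
$\mathrm{d}\theta$ vanishes by \eqref{polar}, leaving
\begin{equation}\label{drho}
\mathrm{d}\rho=\cos\theta\dd s+\sin\theta\,\frac{\mathrm{d}t}{2s}.
\end{equation}
For fixed $t\ne0$ we get $\partial_s\rho=\cos\theta\to-1$ as $s\to0^+$, which
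proves (ii).

In the frame $X_j,Y_j$ the fields $E_1=\nabla s$ and $E_2=\nabla t/(2s)$ have
components $(x,y)/s$ and $(y,-x)/s$. They are orthonormal, with
$\dive E_1=(2m-1)/s$ and $\dive E_2=0$. By \eqref{drho},
$\nabla\rho=\cos\theta\,E_1+\sin\theta\,E_2$. Thus $|\nabla\rho|=1$ and
\[
\Delta\rho=(2m-1)\frac{\cos\theta}{s}+V\theta,\qquad\text{where }\
V=-\sin\theta\,E_1+\cos\theta\,E_2 .
\]
Now $V\rho=0$ and $Vs=-\sin\theta$. Applying $V$ to $\rho\sin\theta=s\theta$
gives $(s-\rho\cos\theta)V\theta=\theta\sin\theta$, that is,
$(1-g)V\theta=\theta^2/\rho$. Where $t\ne0$ we have $\theta\neq0$, and so
\[
\rho\Delta\rho=(2m-1)g+\frac{\theta^2}{1-g}\le(2m-1)+3=N .
\]
The bound extends to $t=0$ by continuity.
\end{proof}

Let $v=\alpha(\rho)$, where $\alpha$ is $C^2$ and $\alpha'>0$. By (iii), off $Z$
we have $|\nabla v|=\alpha'(\rho)$, the field
$A(\nabla v)=\varphi(\alpha'(\rho))\nabla\rho$ is $C^1$, and
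\begin{equation}\label{radial}
\Delta^\varphi v=\big(\varphi(\alpha')\big)'+\varphi(\alpha')\Delta\rho
\le\big(\varphi(\alpha')\big)'+\frac{N}{\rho}\,\varphi(\alpha'),
\end{equation}
the functions of one variable being evaluated at $\rho$.

\subsection{Weak solutions}\label{ss:weak}

The fields $X_j,Y_j$ preserve Lebesgue measure, so
$\int\zeta\dive W=-\int W\cdot\nabla\zeta$ whenever $\zeta\in C^1_c(H^m)$ and
$W$ is a horizontal field of class $C^1$ near the support of $\zeta$.
Accordingly, as in \cite{MMMR}, a function $0\le u\in C^1(H^m)$ is a
\emph{solution} of \eqref{main} if
\begin{equation}\label{weak}
\int f(u)\,l(|\nabla u|)\,\zeta\le-\int A(\nabla u)\cdot\nabla\zeta
\end{equation}
for all $0\le\zeta\in C_c^\infty(H^m)$. By mollification, \eqref{weak} then
holds for all $0\le\zeta\in C^1_c(H^m)$. Left translations preserve $X_j$, $Y_j$
and Lebesgue measure, so they carry solutions to solutions. Finally, the
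Cauchy--Schwarz inequality and \eqref{Phi} give
\begin{equation}\label{mono}
\big(A(\xi)-A(\eta)\big)\cdot(\xi-\eta)\ge
\big(\varphi(|\xi|)-\varphi(|\eta|)\big)\big(|\xi|-|\eta|\big)\ge0 .
\end{equation}

\section{Proof of Theorem~\ref{th:main}}

\subsection{The supersolution}

\begin{lemma}\label{lem:alpha}
Under the hypotheses of Theorem~\ref{th:main}, let $0<a<b$ and $0<r_0<r_1$.
There are $T\in(r_1,\infty)$ and a $C^2$ bijection $\alpha:[0,T)\to[a,\infty)$
such that $\alpha'>0$, $\alpha(r_1)<b$ and
\begin{equation}\label{super}
\big(\varphi(\alpha')\big)'+\frac Nr\,\varphi(\alpha')<f(\alpha)\,l(\alpha')
\qquad\text{for }r_0\le r<T .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in(0,1]$ let $k(s)=K^{-1}(\sigma F(s))$. This is a positive,
increasing $C^1$ function on $(0,\infty)$, and it tends to $0$ pointwise as
$\sigma\to0$. Define $T$ and $\alpha$ by
\[
T=\int_a^\infty\frac{\mathrm{d}s}{k(s)},\qquad
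r=\int_a^{\alpha(r)}\frac{\mathrm{d}s}{k(s)} .
\]
Since $F$ is convex and $F(0)=0$, we have $\sigma F(s)\ge F(\sigma s)$, so
$T<\infty$ by \eqref{KO}.

From $\alpha'=k(\alpha)$ we see that $\alpha$ is $C^2$ and that $\alpha$ and
$\alpha'$ are positive and increasing. By \eqref{F} and \eqref{L}, the positive
function $h=f(\alpha)l(\alpha')$ therefore satisfies $h(r')\le Ch(r)$ for
$r'\le r$. Differentiating $K(\alpha')=\sigma F(\alpha)$ gives
$(\varphi(\alpha'))'=\sigma h$, and hence
$\varphi(\alpha'(r))\le\varphi(k(a))+C\sigma r\,h(r)$. Using also
$h(0)\le Ch(r)$, we obtain for $r\ge r_0$
\[
\big(\varphi(\alpha')\big)'+\frac Nr\,\varphi(\alpha')\le
\left[\sigma+NC\sigma+\frac{NC}{r_0f(a)}\,\frac{\varphi(k(a))}{l(k(a))}\right]h .
\]
As $\sigma\to0$ the bracket tends to $0$, by \eqref{PL}. The radius at which
$\alpha$ reaches $b$ is at least $(b-a)/k(b)$, which tends to $\infty$. So every
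sufficiently small $\sigma$ will do.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

Suppose that $u$ is not constant. After a left translation, $u(0)<u(q_1)$ for
some point $q_1$. Put $b=u(q_1)$ and $r_1=\rho(q_1)$, and fix $a$ with
$u(0)<a<b$. By Lemma~\ref{lem:rho}(i) there is $r_0\in(0,r_1)$ such that $u<a$ on
$\{\rho\le r_0\}$. Take $T$ and $\alpha$ from Lemma~\ref{lem:alpha}, and on the
bounded open set $\Omega=\{\rho<T\}$ put
\[
v=\alpha(\rho),\qquad w=u-v .
\]
Since $u$ is bounded on $\Omega$ and $\alpha(r)\to\infty$ as $r\to T$, each set
$\{w\ge c\}$ is a compact subset of $\Omega$. As $w(q_1)>0$, the function $w$
attains a maximum $M>0$.

Let $q$ be any point with $w(q)=M$. Then $u(q)>v(q)\ge a$, so $\rho(q)>r_0$.
Moreover $q\notin Z$. Otherwise $q=(0,t)$ with $t\neq0$, and
Lemma~\ref{lem:rho}(ii) and the differentiability of $u$ would give
\[
w(z,t)+w(-z,t)=2M+2\alpha'(\rho(q))\,|z|+o(|z|)>2M
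\]
for small $z\ne0$. Hence $v$ is $C^2$ near $q$, and
$|\nabla u(q)|=|\nabla v(q)|=\alpha'(\rho(q))$. By \eqref{radial}, \eqref{super}
and $f(v(q))\le f(u(q))$, the point $q$ belongs to the open set
\[
U=\big\{\Delta^\varphi v<f(u)\,l(|\nabla u|)\big\}\subset\Omega\setminus Z .
\]

As $c\uparrow M$, the compact sets $\{w\ge c\}$ decrease to $\{w=M\}\subset U$.
So $\{w\ge c\}\subset U$ for some $c<M$. The function $\zeta=(w-c)_+^2$,
extended by zero, belongs to $C^1_c(U)$ and is not identically zero. By
\eqref{weak}, an integration by parts and \eqref{mono},
\begin{align*}
0&<\int_U\big(f(u)\,l(|\nabla u|)-\Delta^\varphi v\big)\,\zeta\\
&\le-2\int_U(w-c)_+\big(A(\nabla u)-A(\nabla v)\big)\cdot(\nabla u-\nabla v)\le0,
\end{align*}
which is a contradiction.

Thus $u$ is constant, and \eqref{weak} reduces to $f(u)l(0)\le0$. If $l(0)>0$,
then \eqref{F} forces $u\equiv0$. This proves Theorem~\ref{th:main}.\qed

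\medskip
For Theorem~\ref{th:eucl}, repeat the argument with $\rho(x)=|x|$ and
$Z=\{0\}$. Off $Z$ we have $|\nabla\rho|=1$ and
$\Delta\rho=(m-1)/\rho\le N/\rho$, and $q\notin Z$ already follows from
$\rho(q)>r_0$.\qed

\section{Bounded solutions}\label{s:bounded}

Condition \eqref{KO} served only to make the sets $\{w\ge c\}$ compact, so we
also recover Theorem~5.1 of \cite{MMMR}, again without homogeneity hypotheses.

\begin{theorem}
For bounded $u$, the conclusions of Theorem~\ref{th:main} hold without
\eqref{KO}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:alpha} holds with the same proof if $T=\infty$ is allowed. Since
$u$ is bounded and $\alpha(r)\to\infty$ as $r\to T$, the sets $\{w\ge c\}$ are
still compact, by Lemma~\ref{lem:rho}(i). The rest of
Subsection~\ref{ss:end} is unchanged.
\end{proof}

\end{document}
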